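\documentclass[onecolumn,12pt,aps,prd,nobibnotes]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{On exact relations for masses and mixing parameters of active and
sterile neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations that the type-I seesaw mechanism imposes on neutrino masses and
principal active--sterile mixing angles are determined completely at tree
level. For any number of generations, necessary and sufficient conditions are
found for given light masses, heavy masses and angles to belong to one seesaw
mass matrix. They generalize the two-state formula $\tan^2\vartheta=m/M$ and
involve no texture and no expansion in the mixing. For three generations they
consist of one equality and eight inequalities, and an explicit criterion is
also obtained for any larger number of sterile neutrinos. The point estimates
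of the sterile masses given by Khruschov and Fomichev are replaced by the full
region allowed by the same Dirac masses. Their mixing parameterization is shown
to require proportional light and heavy spectra, and their relation for the
solar angle is found to be excluded by the JUNO data. A recent bound on
mass-weighted mixing is improved to its best possible form.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec1}

The Standard Model with massive neutrinos takes its fermion masses and mixing
angles from experiment. A relation among these constants can point to the
structure of a more general theory. The oldest examples express the Cabibbo
angle through square roots of quark mass ratios \cite{GST}. For neutrinos the
natural setting is the seesaw mechanism \cite{seesaw}, which ties the light
masses to the masses of heavy sterile (right-handed) neutrinos and to their
mixing with the active ones.

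Khruschov and Fomichev \cite{KF} proposed a mass--mixing relation for neutrinos
with an accuracy of about 10\%. They also estimated three sterile masses from a
separate seesaw formula for each generation (see also \cite{KF2}) and used a
simple form of the $6\times6$ mixing matrix. All three constructions apply to
three generations formulas that are exact for two states. This raises the
question of which relations are true when the generations mix.

Several partial answers are known. The seesaw solutions can be parameterized by
a complex orthogonal matrix \cite{CI}, and the heavy spectrum has been studied
for hierarchical Dirac masses \cite{AFS,CIJ}. With three sterile neutrinos,
large mixing requires a Dirac matrix close to rank one \cite{KS}. There are
lower bounds on the mixing \cite{minmix}, as well as bounds on spectra and
non-unitarity derived from singular values \cite{FG}. Xing \cite{Xing} and Lu
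\cite{Lu} treated the exact solution in which the families separate. The work
closest to ours is that of Qamar \cite{Qamar}, who derived exact singular-value
bounds for at most three sterile neutrinos and stressed that they are only
necessary. We know of no earlier conditions on the masses and angles that are
both necessary and sufficient.

The aim of this paper is to obtain such conditions. In Section \ref{sec2} we
recall the two-state formula and test the relation of \cite{KF}. In Section
\ref{sec3} we state and prove the complete set of exact relations. Section
\ref{sec4} gives the allowed region of sterile masses. In Section \ref{sec5} we
derive the consequences for active--sterile mixing and allow additional sterile
states. The results and their limits are collected in the conclusion.

\section{PHENOMENOLOGICAL RELATIONS FOR MASSES AND MIXING ANGLES}
\label{sec2}

A symmetric $2\times2$ mass matrix with a vanishing first diagonal element and
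off-diagonal element $d$ has masses $m\le M$ and a mixing angle $\vartheta$
such that
\begin{equation}
\tan^2\vartheta=m/M,\qquad mM=|d|^2 .
\label{two}
\end{equation}
The relation proposed in \cite{KF} for the solar angle adds two angles of this
type:
\begin{equation}
\theta'_{12}=\arctan\sqrt{m_\mu/m_\tau}+\arctan\sqrt{m_2/m_3}.
\label{KFrel}
\end{equation}
In Fritzsch-type textures the same mass ratios enter the atmospheric angle
instead \cite{FX}.

Relation (\ref{KFrel}) can now be tested without knowing $m_1$. For the normal
hierarchy JUNO finds \cite{JUNO}
\begin{gather*}
\sin^2\theta'_{12}=0.3036\pm0.0064,\qquad
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~\text{eV}^2,\\
\Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}~\text{eV}^2 .
\end{gather*}
The ratio $m_2/m_3$ grows with $m_1$, so the right side of (\ref{KFrel}) is at
least $13.7^\circ+22.5^\circ=(36.2\pm0.1)^\circ$. The left side is
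$(33.4\pm0.4)^\circ$. The difference exceeds six standard deviations, and it is
larger for the inverted hierarchy.

Equation (\ref{two}) comes from the zero in the mass matrix. In the seesaw
model gauge invariance produces a whole block of zeros, so we look for the
generalization of (\ref{two}) to this case.

\section{EXACT RELATIONS FOR MASSES AND MIXING ANGLES OF NEUTRINOS}
\label{sec3}

\subsection{Statement of the relations}

Consider $n$ active and $N\ge n$ sterile neutrinos with the mass matrix
\begin{equation}
\begin{pmatrix}0&M_D^T\\ M_D&M_R\end{pmatrix}
=U_{\rm mix}\begin{pmatrix}m&0\\0&M\end{pmatrix}U_{\rm mix}^T .
\label{mass}
\end{equation}
Here $U_{\rm mix}$ is unitary, and the diagonal matrices $m$ and $M$ contain
the physical light and heavy masses, which we take to be positive. From now on
all lists of masses, angles and singular values are in nondecreasing order.

Let $R$ ($n\times n$) and $T$ ($n\times N$) be the upper blocks of
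$U_{\rm mix}$, with $R$ invertible. They obey
\begin{equation}
RmR^T+TMT^T=0,\qquad RR^\dagger+TT^\dagger=1 .
\label{RT}
\end{equation}
The \emph{principal angles} $\vartheta_i$ are defined by taking
$\sin^2\vartheta_i$ to be the eigenvalues of the non-unitarity matrix
$1-RR^\dagger$. By (\ref{RT}), $0<\vartheta_i<\pi/2$. Diagonalizing
$TT^\dagger$ with a unitary matrix $U_0$ gives
\begin{equation}
R=U_0\cos\vartheta\,W_1,\qquad T=U_0\sin\vartheta\,W_2 ,
\label{CS}
\end{equation}
where $W_1$ is unitary and $W_2$ has orthonormal rows. With
$t={\rm diag}\{t_i\}$ and $t_i=\tan\vartheta_i$, the first equation in
(\ref{RT}) becomes
\begin{equation}
W_1mW_1^T=-t\,W_2MW_2^T\,t .
\label{key}
\end{equation}
Conversely, take any solution of (\ref{key}) and any $U_0$. The rows of $(R,T)$
are orthonormal, and completing them to a unitary matrix gives a mass matrix of
the form (\ref{mass}). Since $U_0$ is free, the unitary part
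$U_{\rm PMNS}=U_0W_1$ of $R$ is arbitrary.

For a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$ and a list $x$, put
\[
x_I=\prod_{i\in I}x_i,\qquad \lambda(I)=(i_r-r,\dots,i_1-1),\qquad
\ell(I)=\sum_k(i_k-k).
\]
Thus $\ell(I)$ counts the pairs $j<i$ with $i\in I$ and $j\notin I$. A triple
$(I,K,L)$ of $r$-element subsets, $1\le r<n$, is called \emph{admissible} if
the Schur function $\sigma_{\lambda(L)}$ occurs in
$\sigma_{\lambda(I)}^2\sigma_{\lambda(K)}$. This is decided by the
Littlewood--Richardson rule, and it requires $\ell(L)=2\ell(I)+\ell(K)$.

\medskip\noindent\textbf{Theorem.} \emph{Let $a,s,c$ be lists of $n$ positive
numbers. There exist a complex matrix $A$ with singular values $a$ and a complex
symmetric matrix $S$ with singular values $s$ such that $ASA^T$ has singular
values $c$ if and only if}
\begin{equation}
\prod_ic_i=\prod_ia_i^2s_i,\qquad c_L\ge a_I^2\,s_K\quad
\text{\emph{for all admissible }}(I,K,L).
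\label{horn}
\end{equation}
\emph{Consequently, for $N=n$, masses $m,M$ and angles $\vartheta$ are realized
by a matrix (\ref{mass}) if and only if (\ref{horn}) holds with $a=t$, $s=M$,
$c=m$. They are then realized with every $U_{\rm PMNS}$.}
\medskip

The second statement follows from the first by (\ref{key}) and the Takagi
factorization $C=WcW^T$ of a symmetric matrix, with $W$ unitary.

For $n=3$ and $r=1$ the admissible triples are $(\{1\},\{i\},\{i\})$ and
$(\{2\},\{1\},\{3\})$. For $r=2$ they are $(\{1,2\},K,K)$ and
$(\{1,3\},\{1,2\},\{2,3\})$. Dividing the determinant equality by the $r=2$
inequalities, we obtain the complete set of relations of the $(3+3)$ model:
\begin{subequations}
\label{main}
\begin{gather}
\tan^2\vartheta_1\tan^2\vartheta_2\tan^2\vartheta_3
=\frac{m_1m_2m_3}{M_1M_2M_3},\label{maina}\\
\tan^2\vartheta_1\le\frac{m_i}{M_i}\le\tan^2\vartheta_3\qquad(i=1,2,3),
\label{mainb}\\
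\frac{m_1}{M_3}\le\tan^2\vartheta_2\le\frac{m_3}{M_1}.\label{mainc}
\end{gather}
\end{subequations}
The family-separated solutions \cite{Xing,Lu} are the points of this region at
which the $t_i^2$ are the ratios of paired light and heavy masses.

For a product of \emph{independent} matrices, the possible singular values are
given by the Horn inequalities, as shown by Klyachko \cite{Kl} (see
\cite{Fulton,AMW}). The necessity of (\ref{horn}) belongs to that theory. The
new part is sufficiency, because here the middle factor is symmetric and the
outer factors are transposes of each other. Additive problems with a symmetry
of this kind are treated in \cite{OS}, and Horn inequalities with a repeated
index set appear in \cite{FFLP}. Our proof follows Horn's idea of studying the
boundary of the attainable set \cite{Horn}. It also detects nonzero Schubert
products from tangent spaces, as in \cite{Belkale}.

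\subsection{Necessity}

The equality in (\ref{horn}) follows by taking determinants. For the
inequalities we use the standard Schubert argument \cite{Fulton}. Let $X$ be
invertible, with singular values $x_i$ and right singular vectors $v_i$. For an
$r$-dimensional subspace $E$, let $J_X(E)$ be the product of the singular
values of $X$ restricted to $E$. It is the factor by which $X$ changes volume
in $E$, so $J_{XX'}(E)=J_X(X'E)J_{X'}(E)$. Define the Schubert varieties
\begin{align*}
\Omega^I(X)&=\{E:\ \dim(E\cap\langle v_{i_k},\dots,v_n\rangle)\ge r-k+1
\ \text{ for all }k\},\\
\Omega_I(X)&=\{E:\ \dim(E\cap\langle v_1,\dots,v_{i_k}\rangle)\ge k
\ \text{ for all }k\}.
\end{align*}
They lie in a Grassmannian of complex dimension $g=r(n-r)$. The first has
codimension $\ell(I)$ and class $\sigma_{\lambda(I)}$. The second has dimension
$\ell(I)$ and the dual class. By the minimax principle, $J_X\ge x_I$ on
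$\Omega^I(X)$ and $J_X\le x_I$ on $\Omega_I(X)$.

Put $C=ASA^T$. If $\ell(L)=2\ell(I)+\ell(K)$, the intersection number of
\begin{equation}
\Omega^I(A^T),\quad (A^T)^{-1}\Omega^K(S),\quad (SA^T)^{-1}\Omega^I(A),\quad
\Omega_L(C)
\label{four}
\end{equation}
is the coefficient of $\sigma_{\lambda(L)}$ in
$\sigma_{\lambda(I)}^2\sigma_{\lambda(K)}$. For an admissible triple these
varieties therefore have a common point $E$, and
\[
c_L\ge J_C(E)=J_A(SA^TE)\,J_S(A^TE)\,J_{A^T}(E)\ge a_I^2s_K .
\]

\subsection{Sufficiency}

The case $n=1$ is trivial, so let $n\ge2$. Assume first that the $a_i$ are
distinct and that the $s_i$ are distinct. Regard $a$ and $s$ as diagonal
matrices, and for unitary $U$ put
\[
S=UsU^T,\qquad C=aSa,\qquad \gamma(U)=(\ln c_1,\dots,\ln c_n),
\]
where $c_i$ are the singular values of $C$. The determinant equality defines a
hyperplane $H$, and all interiors below are taken in $H$. Let $P\subset H$ be
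the convex set of ordered lists obeying (\ref{horn}), and let $Q$ be the image
of $\gamma$. Then $Q$ is compact and $Q\subset P$. We must show that $Q=P$. In
Steps 1--3 we fix $U_0$ such that $C$ has distinct singular values, and write
$C=\sum_kc_kw_kw_k^T$ with orthonormal $w_k$.

\emph{Step 1. Critical points.} Put $U=e^YU_0$ with $Y$ anti-Hermitian. To
first order, $\delta C=(aYa^{-1})C+C(aYa^{-1})^T$, and hence
\begin{equation}
\delta\gamma_k=2\,{\rm Re}\,(w_k^\dagger aYa^{-1}w_k).
\label{first}
\end{equation}
For real $\xi_k$ put $\Xi=\sum_k\xi_kw_kw_k^\dagger$. The sum
$\sum_k\xi_k\delta\gamma_k$ vanishes for all $Y$ exactly when $a^{-1}\Xi a$ is
Hermitian. This says that $\Xi$ commutes with $a^2$, that is, $\Xi$ is diagonal.
Such vectors $\xi$ form an algebra containing the constants. They are thus the
vectors constant on the parts of some partition of $\{1,\dots,n\}$. If it has
$p$ parts, then $d\gamma$ has rank $n-p$.

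For each part $L$, the vectors $w_l$ with $l\in L$ span a coordinate subspace
$E_I=\langle e_i:i\in I\rangle$. Therefore $C$ and $S$ are block diagonal with
respect to $E_I\oplus E_I^\perp$. The block of $S$ on $E_I$ has singular values
$s_k$, $k\in K$, for some subset $K$. Taking determinants of the blocks gives
\begin{equation}
c_L=a_I^2s_K .
\label{wall}
\end{equation}
There are three cases. If $p=1$, then $\gamma$ is a submersion onto $H$ at
$U_0$, and $\gamma(U_0)$ is interior to $Q$. If $p\ge3$, then $\gamma(U_0)$
obeys two independent equations (\ref{wall}), so it lies in a finite union
$\Sigma$ of affine subspaces of codimension two in $H$. The case $p=2$ requires
the second variation.

\emph{Step 2. The second variation.} Let $p=2$, with $I,K,L$ as above, and put
$\varphi=\sum_{l\in L}\gamma_l$. This function is stationary at $U_0$. Restrict
$Y$ to matrices having only the blocks that connect $E_I$ and $E_I^\perp$. They
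form a space of real dimension $2g$, on which $d\gamma=0$ by (\ref{first}). We
claim that on this space the Hessian of $\varphi$ is nondegenerate, and that
its index (number of negative squares) is
\begin{equation}
\nu=2\ell(I)+\ell(K)-\ell(L).
\label{index}
\end{equation}

For a symmetric matrix $X$ and a subspace $E$ with basis matrix $F$, define
\[
h_X(E)=\ln|\det F^TXF|-\ln\det F^\dagger F .
\]
This does not depend on the choice of basis, and directly from the definition
\begin{equation}
\Gamma(Y,E)\equiv h_C(E)=2\ln J_a(E)+h_s(U^TaE).
\label{Gamma}
\end{equation}
Near a coordinate subspace use the bases $e_k+\sum_jZ_{jk}e_j$, where $k$ runs
over the subset and $j$ over its complement. Near $E_I$ and $E_K$,
respectively, expansion of the determinants gives
\begin{align*}
2\ln J_a&=2\ln a_I+\sum_{i,j}\Big(\frac{a_j^2}{a_i^2}-1\Big)|Z_{ji}|^2+O(Z^4),\\
h_s&=\ln s_K+\sum_{k,j}\Big[\Big(\frac{s_j}{s_k}-1\Big)({\rm Re}\,Z_{jk})^2
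-\Big(\frac{s_j}{s_k}+1\Big)({\rm Im}\,Z_{jk})^2\Big]+O(Z^4).
\end{align*}
These critical points are nondegenerate, with indices $2\ell(I)$ and
$g+\ell(K)$.

We have $U_0^TaE_I=E_K$. The map $(Y,E)\mapsto(E,U^TaE)$ is a local
diffeomorphism at $(0,E_I)$, because $Y$ moves the second subspace in every
direction. By (\ref{Gamma}), $\Gamma$ has at $(0,E_I)$ a nondegenerate critical
point of index $2\ell(I)+g+\ell(K)$.

At fixed small $Y$, write $C=WcW^T$, so that $h_C(E)=h_c(W^TE)$. The second
expansion, with $c,L$ in place of $s,K$, shows that $\Gamma(Y,\cdot)$ has a
nondegenerate critical point $\overline WE_L$ of index $g+\ell(L)$. This point
depends smoothly on $Y$, equals $E_I$ at $Y=0$, and has critical value
$\varphi$. The Hessian of $\varphi$ is therefore the Schur complement of the
$E$-block in the Hessian of $\Gamma$. It is nondegenerate, and its index is the
difference of the two indices. This proves (\ref{index}).

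If $0<\nu<2g$, then $\gamma(U_0)$ is interior to $Q$. To see this, complete
$\varphi$ to affine coordinates $(y,\varphi)$ on $H$. Since $d\gamma$ has rank
$n-2$, the components of $y$ can be used as some of the local coordinates near
$U_0$. On the level set of $y$ through $U_0$ the Hessian of $\varphi$ is
indefinite, so $\varphi$ takes values both above and below $\varphi(U_0)$. By
continuity and the intermediate value theorem, it takes all values in a fixed
interval around $\varphi(U_0)$ on every nearby level set.

\emph{Step 3. The extreme indices.} Let $\nu=0$. We show that $(I,K,L)$ is
admissible. The four varieties (\ref{four}), with $A=a$, contain $E_I$ as a
smooth point, and their codimensions add up to $g$.

A tangent vector at $E_I$ is a linear map $Z:E_I\to E_I^\perp$. Each matrix
$X\in\{a,S,C\}$ preserves both subspaces and sends $Z$ to $XZX^{-1}$. In the
singular bases of $X$ this multiplies $Z_{ji}$ by $x_j/x_i$. Vectors tangent to
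a variety $\Omega^{\bullet}(X)$ have only entries with $j>i$, so $X$ strictly
increases their Frobenius norm if they are nonzero. Vectors tangent to
$\Omega_L(C)$ have only entries with $j<i$, so $C$ strictly decreases their
norm. A nonzero vector tangent to all four varieties would thus satisfy
\[
\|Z\|<\|aZa^{-1}\|<\|(Sa)Z(Sa)^{-1}\|<\|CZC^{-1}\|<\|Z\|,
\]
which is impossible.

Hence the intersection at $E_I$ is transversal, and it survives any small
change of the four flags. For generic flags the number of intersection points
equals the intersection number \cite{Kleiman}, which is therefore positive. So
the triple is admissible. By (\ref{wall}) one of the inequalities defining $P$
is saturated, and $\gamma(U_0)$ is not interior to $P$.

Taking complements of $I,K,L$ replaces each $\ell$ by $g-\ell$, and $\nu$ by
$2g-\nu$. The same conclusion thus holds for $\nu=2g$.

\emph{Step 4. Completion of the proof.} The set $Q$ has an interior point.
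Indeed, take $U_0=e^{\varepsilon Y}$ with small $\varepsilon\ne0$, where $Y$ is
real and antisymmetric and has no zero off-diagonal entries. The singular
values of $C$ are close to the distinct numbers $a_i^2s_i$. Also
$S_{ij}=\varepsilon Y_{ij}(s_j-s_i)+O(\varepsilon^2)\ne0$ for $i\ne j$, so
$p=1$.

Let $G$ be the interior of $P$ with $\Sigma$ removed. It is connected, it meets
$Q$, and its points have distinct coordinates. The set $G\cap Q$ is closed in
$G$. At a preimage of a point of $G\cap Q$, Steps 1 and 3 leave only the cases
$p=1$ and $p=2$ with $0<\nu<2g$. By Steps 1 and 2, $G\cap Q$ is then open.
Hence $G\subset Q$, and taking closures gives $P=Q$.

Finally, let $a,s,c$ satisfy (\ref{horn}), with repeated entries allowed.
Multiply $a_i$ and $s_i$ by $i^\varepsilon$, and $c_i$ by $i^{3\varepsilon}$,
where $\varepsilon>0$. The multipliers are realized by diagonal matrices, so
they obey (\ref{horn}), and hence so do the new lists. The new $a$ and $s$ have
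distinct entries, so the case just proved supplies a unitary matrix
$U_\varepsilon$. A limit point of $U_\varepsilon$ as $\varepsilon\to0$ realizes
the original lists. The theorem is proved.

\section{THE SEESAW MODEL AND THE ALLOWED MASSES OF STERILE NEUTRINOS}
\label{sec4}

Let $n=N=3$, and let $d_i>0$ be the singular values of $M_D$. The seesaw
formula $M_\nu=-M_D^TM_R^{-1}M_D$ can be written as
$M_R=-M_DM_\nu^{-1}M_D^T$. Apply the theorem with $a=d$, $s_i=1/m_{4-i}$ and
$c=M$. For any prescribed $M_\nu$, the spectra of $M_R$ compatible with the
Dirac masses $d_i$ are exactly those satisfying
\begin{equation}
\prod_im_iM_i=\prod_id_i^2,\qquad d_1^2\le M_i\,m_{4-i}\le d_3^2,\qquad
m_1M_1\le d_2^2\le m_3M_3 .
\label{dirac}
\end{equation}

The seesaw formula is an approximation, but its effect on these conditions can
be bounded. The lower blocks of $U_{\rm mix}$ are $-U_0'\sin\vartheta\,W_1$ and
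$U_0'\cos\vartheta\,W_2$ for some unitary $U_0'$. With $S=W_2MW_2^T$, equations
(\ref{mass}) and (\ref{key}) give
\[
M_D^T=U_0\sin\vartheta\,S\,(\cos\vartheta)^{-1}U_0'^{\,T},\qquad
S=-(tS)^T(W_1mW_1^T)^{-1}(tS).
\]
The physical masses therefore obey (\ref{dirac}) exactly when $d_i$ is replaced
by the singular value $d_i'$ of $tS$. Since
$tS=(\cos\vartheta)^{-1}[\sin\vartheta\,S(\cos\vartheta)^{-1}]\cos\vartheta$,
we have $\cos\vartheta_3\le d_i'/d_i\le1/\cos\vartheta_3$.

Now take the inputs of \cite{KF}: $d_i^2=\kappa m_{li}^2/2$, where $m_{li}$ are
the charged-lepton masses and $\kappa$ is of order unity, and
$m=(1.5,\,8.8,\,49.7)$~meV. The geometric mean of the heavy masses is
$\overline M=1.21\times10^8\kappa$~GeV. The conditions
\[
M_1M_2M_3=\overline M^{\,3},\qquad d_1^2/m_3\le M_1\le M_2\le M_3\le d_3^2/m_1
\]
define a quadrilateral in the variables $\ln M_i$, with vertices
\begin{gather*}
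(\overline M,\overline M,\overline M),\qquad
\Big(\frac{d_1^2}{m_3},\frac{d_2^2}{m_2},\frac{d_3^2}{m_1}\Big),\qquad
\Big(\frac{d_1^2}{m_3},M_+,M_+\Big),\qquad
\Big(M_-,M_-,\frac{d_3^2}{m_1}\Big),\\
M_+=\frac{d_2d_3}{\sqrt{m_1m_2}},\qquad M_-=\frac{d_1d_2}{\sqrt{m_2m_3}} .
\end{gather*}
The other six inequalities in (\ref{dirac}) hold at all four vertices, the
tightest being $M_3\ge d_2^2/m_3=1.12\times10^8\kappa$~GeV. The quadrilateral
is thus the whole allowed region. In GeV it gives:
\begin{center}
\begin{tabular}{cccc}
\hline
 &\quad minimum\quad{}&\quad maximum\quad{}&\quad estimate of \cite{KF}\\
\hline
$M_1/\kappa$&$2.6\times10^{3}$&$1.2\times10^{8}$&$8.2\times10^{4}$\\
$M_2/\kappa$&$1.3\times10^{6}$&$2.6\times10^{10}$&$6.3\times10^{8}$\\
$M_3/\kappa$&$1.2\times10^{8}$&$1.1\times10^{12}$&$3.2\times10^{10}$\\
\hline
\end{tabular}
\end{center}
Every bound is attained. In particular, the strongly hierarchical
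charged-lepton masses are compatible with three equal sterile masses.

These ranges fix only the singular values of $M_D$. If $M_D$ is also diagonal
in the charged-lepton basis, then $U_{\rm PMNS}$ and its phases select a point
of the region, a case studied in \cite{AFS}. The formula $M_i=d_i^2/m_i$ used
in \cite{KF} gives the point selected when lepton mixing is neglected.

\section{MIXING OF ACTIVE AND STERILE NEUTRINOS}
\label{sec5}

The parameterization of \cite{KF} has $R=\varkappa U_{\rm PMNS}$, so all three
principal angles are equal. By (\ref{main}), it describes a seesaw model if and
only if
\[
\frac{m_1}{M_1}=\frac{m_2}{M_2}=\frac{m_3}{M_3}=\frac{1-\varkappa^2}{\varkappa^2}.
\]
For the masses $M_i=d_i^2/m_i$ estimated there, (\ref{mainb}) instead requires
\[
\frac{\tan\vartheta_3}{\tan\vartheta_1}\ge\frac{m_1m_\tau}{m_3m_e}\approx105 .
\]
The two proposals are therefore incompatible. The form (\ref{CS}), with angles
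obeying (\ref{main}), is the general replacement.

Relation (\ref{mainc}) confines the middle angle from both sides, whatever
cancellations occur. For example, $M_1\ge1$~GeV and $m_3=0.05$~eV imply
$\sin^2\vartheta_2\le5\times10^{-11}$. This is a sharp quantitative form of the
rank-one property found in \cite{KS}.

The theorem also improves the bound of \cite{Qamar}. Let $b_i$ be the singular
values of $B=TM^{1/2}$ in the $(3+3)$ model. The three-flavor test of that work
rests on the inequality $b_1^2+b_2^2\le m_3+m_1$. By (\ref{RT}),
$BB^T=-RmR^T$, and this matrix has singular values $\tilde m_i\le m_i$. The
theorem with $s=(1,1,1)$ gives
\[
b_1^2b_2^2b_3^2=\tilde m_1\tilde m_2\tilde m_3,\qquad b_3^2\ge\tilde m_3,\qquad
\tilde m_1\le b_2^2\le\tilde m_3 .
\]
Hence $b_1^2+b_2^2\le b_2^2+\tilde m_1\tilde m_2/b_2^2$. The right side is
convex in $b_2^2$, and comparison of the endpoints shows that it is largest at
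$b_2^2=\tilde m_3$. The resulting value is nondecreasing in each of the ordered
$\tilde m_i$, so
\begin{equation}
b_1^2+b_2^2\le m_3+\frac{m_1m_2}{m_3}.
\label{cap}
\end{equation}
This bound cannot be lowered. The theorem supplies a matrix $B$ with squared
singular values $(m_1m_2/m_3,\,m_3,\,m_3)$ for which $BB^T$ has singular values
$m_i$. For $T=BM^{-1/2}$, the light masses determined by (\ref{RT}) tend to
$m_i$ as $M_1\to\infty$.

Finally, let there be $N=n+k$ sterile neutrinos, and put $M_j=0$ for $j\le0$.
The singular values $\mu_i$ of the $n\times n$ matrix $W_2MW_2^T$ in
(\ref{key}) take exactly the ordered values with
\begin{equation}
M_{i-k}\le\mu_i\le M_{i+k}.
\label{inter}
\end{equation}
Necessity is the interlacing of singular values when $k$ rows and $k$ columns
are deleted \cite{Thompson}.

For sufficiency we use the theorem of Fan and Pall \cite{FP}. It states that a
real symmetric matrix with eigenvalues $\alpha_1\ge\dots\ge\alpha_N$ has an
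orthogonal compression with eigenvalues $\beta_1\ge\dots\ge\beta_n$ whenever
$\alpha_j\ge\beta_j\ge\alpha_{j+k}$ for all $j$. Give alternating signs to the
$M_j$ and to the $\mu_i$, with the largest member of each list positive.
Moving $k$ places among the eigenvalues of one sign corresponds to moving $2k$
places in the list of moduli. Thus (\ref{inter}) implies the Fan--Pall
inequalities. The signs are absorbed by factors $i$ in the columns of $W_2$.

So the masses and angles are realizable precisely when some list $\mu$ obeys
both (\ref{inter}) and (\ref{horn}) with $a=t$, $s=\mu$, $c=m$. For $n=3$ we
can eliminate $\mu$. Define
\begin{align*}
l_i&=\max\{m_i/t_3^2,\,M_{i-k}\}\quad(i=1,2),&
l_3&=\max\{m_3/t_3^2,\,M_{3-k},\,m_1/t_2^2\},\\
u_i&=\min\{m_i/t_1^2,\,M_{i+k}\}\quad(i=2,3),&
u_1&=\min\{m_1/t_1^2,\,M_{1+k},\,m_3/t_2^2\}.
\end{align*}
The conditions on $\mu$ say that $l_i\le\mu_i\le u_i$ and fix the product
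$\mu_1\mu_2\mu_3$. The lists $l$ and $u$ are nondecreasing, so
$\mu_i=l_i^{1-\tau}u_i^\tau$ is ordered for every $0\le\tau\le1$. The complete
criterion for the $(3+N)$ model with $N\ge3$ is therefore
\begin{equation}
l_i\le u_i\quad(i=1,2,3),\qquad
l_1l_2l_3\le\frac{m_1m_2m_3}{t_1^2t_2^2t_3^2}\le u_1u_2u_3 .
\label{3N}
\end{equation}
It implies $t_1^2t_2^2\le m_2m_3/(M_1M_2)$ for $N=4$ and $t_1^2\le m_3/M_1$ for
$N=5$. For $N\ge6$ the masses put no upper bound on any of the angles.

\section{CONCLUSION}
\label{sec6}

We have found all the relations that the tree-level type-I seesaw imposes on
nonzero neutrino masses and principal mixing angles. They are (\ref{horn}) for
any number of generations, (\ref{main}) for the $(3+3)$ model and (\ref{3N})
for additional sterile states. Because they are sufficient as well as
necessary, no stronger bound on these quantities can hold without further
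assumptions. The same theorem gives the full region (\ref{dirac}) of sterile
masses for given Dirac masses, and the optimal bound (\ref{cap}). Radiative
corrections and a direct Majorana mass for the active neutrinos are outside the
scope of these results.

We do not offer a new formula for the solar angle in place of the excluded
relation (\ref{KFrel}). The theorem shows that no such formula follows from the
seesaw mechanism alone, since every allowed set of masses and principal angles
occurs with every $U_{\rm PMNS}$. A relation for the angles of $U_{\rm PMNS}$
must come from additional flavor structure, and any seesaw model of that
structure has to respect the relations derived here.

\end{document}
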